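# A short proof of community detection for binary graphical models in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ binary chains that interact through an unobserved directed Erdős–Rényi graph, each chain being excitatory or inhibitory. Chevallier and Ost proved that the two communities can be found from $T$ steps of activity. Up to logarithms, the misclassification rate vanishes when $T\gg N$, and recovery is exact when $T\gg N^2$. We give a short, self-contained proof of these results and of the covariance approximation behind them. The only concentration tool is Hoeffding's lemma. The proof also removes the logarithms from the first condition and improves the second to $T\ge KN\log N$, which is the optimal order.

## 1. Introduction

Let $\mathcal P_+,\mathcal P_-$ be a deterministic partition of $[N]=\{1,\dots,N\}$, and let $\theta$ be an $N\times N$ matrix of independent $\mathrm{Ber}(p)$ variables, with $0<p\le1$. Given $\theta$, let $(X_t)_{t\in\mathbb Z}$ be the stationary Markov chain on $\{0,1\}^N$ with the following update rule. From state $x$, the coordinates are redrawn independently, and coordinate $i$ becomes $1$ with probability
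$$
p_{\theta,i}(x)=\mu+\frac{1-\lambda}{N}\Big(\sum_{j\in\mathcal P_+}\theta_{ij}x_j+\sum_{j\in\mathcal P_-}\theta_{ij}(1-x_j)\Big).\tag{1}
$$
Here $0<\mu\le\lambda<1$. The proportions $r^N_\pm=|\mathcal P_\pm|/N$ satisfy $|r^N_\pm-r_\pm|\le\kappa/N$, for fixed $\kappa$ and fixed $r_\pm>0$ with $r_++r_-=1$.

**Problem formulation.** The task is to recover $(\mathcal P_+,\mathcal P_-)$ from $X_1,\dots,X_{T+1}$, knowing neither $\theta$ nor the parameters.

### 1.1. Application motivation

One may read $X_{i,t}=1$ as a spike of neuron $i$ in time bin $t$. The problem is then to tell excitatory from inhibitory neurons without seeing the synapses.

### 1.2. Related literature

The model is due to Chevallier, Löcherbach and Ost (2024). The detection problem was posed and solved by Chevallier and Ost (2024), cited below as [CO]. The estimators studied here are theirs. Their proof has three parts.

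1. The 1-lagged covariance is approximated by vectorizing a Stein-type equation and following the iterates of an $N^2\times N^2$ Kronecker-type matrix.
2. The sampling error is bounded twice. The sup-norm bound uses a theorem of Ost and Reynaud-Bouret (2020). The operator-norm bound uses a coupling with independent blocks, the matrix Bernstein inequality, and the four-point covariance estimates of Chevallier, Löcherbach and Ost.
3. Several clustering lemmas and Wedin's theorem turn these bounds into recovery guarantees.

Coelho et al. (2026) extend the covariance approximation to a variant on stochastic block models. They also proceed by vectorization, and they do not analyze detection procedures.

Our treatment of the sampling error draws on time series analysis. Expanding sample covariances in the innovations is classical (Phillips and Solo, 1992). Mendes and Lopes (2023) obtain entrywise bounds for linear processes with dependent innovations. Basu and Michailidis (2015) prove fixed-direction bounds, similar to Proposition 4.1 below, for Gaussian processes. The combination of an exponential supermartingale with the Cauchy–Schwarz inequality comes from the theory of self-normalized martingales (see Bercu and Touati, 2008). The comparison that starts our analysis of $k$-means is standard; see Lei and Rinaldo (2015) and [CO].

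### 1.3. Our contributions

We reprove the recovery guarantees of [CO] (Theorem 2.4) and their structural theorem (Theorem 2.1). None of the results listed above is used.

**Structural result.** We start from the same two covariance identities as [CO], and use the same kind of degree and codegree bounds. Instead of solving the Stein-type equation, we substitute the expected answer into it. The remainder is at most a small residual plus $(1-\lambda)^2$ times itself, which ends the proof.

**Sampling error.** One scalar estimate replaces both concentration arguments: in any two fixed unit directions, the empirical covariance has error of order $T^{-1/2}$, uniformly in $N$. After expanding in the innovations, every term is a martingale except the conditional variances. These are quadratic forms of the very type being estimated, with a factor $1/N$, so they can be moved to the left-hand side.

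**Exact recovery.** Applied in the direction of the all-ones vector, this estimate bounds a column sum directly. This saves a factor $\sqrt N$ over adding up entrywise errors. Exact recovery follows for $T\ge KN\log N$, which answers a question left open in [CO].

### 1.4. Concluding remarks

We do not look for sharp constants. Exact recovery by the spectral method, which is also left open in [CO], is not addressed.

### 1.5. Outline of the paper

Section 2 states the results. Sections 3, 4 and 5 deal with the population covariance, the empirical covariance and the clustering step. Appendix A proves the matching lower bounds, which are not used elsewhere.

## 2. Notation and main results

### 2.1. Notation

We write $\mathbb P$ for the joint law of $(\theta,X)$ and $\mathbb E_\theta$ for expectation given $\theta$. Let $\mathbf 1$ be the all-ones vector and $J=\mathbf 1\mathbf 1^\top$. For a matrix, $\|\cdot\|_2$ is the operator norm and $\|\cdot\|_{\max}$ is the largest absolute entry. The letter $K$ denotes a constant that may change between occurrences. All constants may depend on $\kappa$.

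Put $\chi_j=\pm1$ for $j\in\mathcal P_\pm$, and
$$
\rho=1-\lambda,\qquad A_{ij}=\theta_{ij}\chi_j/N,\qquad \Sigma^{(h)}_{ij}=\operatorname{Cov}_\theta(X_{i,h},X_{j,0}).
$$

We use two textbook facts.

* **Hoeffding's lemma** (Hoeffding, 1963). A centered variable $Z$ with values in an interval of length $c$ satisfies $\mathbb Ee^{sZ}\le e^{s^2c^2/8}$ for all real $s$. Consequently, an average of $N$ independent variables, each of range at most $1$, deviates from its mean by more than $x$ with probability at most $2e^{-2Nx^2}$.
* **Nets** (Vershynin, 2018, Sections 4.2 and 4.4). There is a set $\mathcal N$ of at most $9^N$ unit vectors such that $\|M\|_2\le2\max_{u,w\in\mathcal N}|u^\top Mw|$ for every $N\times N$ matrix $M$.

### 2.2. Structural result

Define
$$
D=\rho p(r_+-r_-),\qquad m=\frac{\mu+\rho pr_-}{1-D},\qquad v=m(1-m),\qquad \gamma=\frac{\rho^2p^2v}{1-D^2},
$$
and set $c_1=\rho v$ and $c_2=\gamma D$. Since $|D|\le\rho$ and $\mu\le\lambda$, we have
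$$
m\ge\frac{\rho pr_-}2,\qquad 1-m=\frac{1-\mu-\rho pr_+}{1-D}\ge\frac{\rho r_-}2,\qquad 0<\gamma\le\frac1\lambda.\tag{2}
$$

**Theorem 2.1.** *There is $K=K(\lambda)$ such that, for all $N\ge2$ and $\delta\in(0,1]$, with probability at least $1-\delta$,*
$$
\Big\|\Sigma^{(1)}-c_1A-\frac{c_2}NJ\Big\|_{\max}\le K\sqrt{\frac{\log(N/\delta)}{N^3}}.
$$

**Remark 2.2.** This is Theorem 2.1 of [CO], with a misprint corrected. Our constant is $c_2=\rho^2p^3(r_+-r_-)c_1/(1-D^2)$, whereas the definition displayed in [CO] has $p^2$. Their own Propositions 3.1 and 3.3 also lead to $p^3$. Neither the estimators nor the gap between the communities depends on $c_2$.

### 2.3. Aggregated and spectral methods

Replacing $A$ by its mean in the approximation above gives the rank-one matrix
$$
\overline\Sigma=c_1\mathbb E[A]+\frac{c_2}NJ=\frac1N\mathbf 1\,\overline\sigma^\top,\qquad \overline\sigma=c_2\mathbf 1+c_1p\,\chi .
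$$
The vector $\overline\sigma=\overline\Sigma^\top\mathbf 1$ takes the value $\overline\sigma_\pm=c_2\pm c_1p$ on $\mathcal P_\pm$. The empirical counterparts are
$$
\widehat\Sigma=\frac1T\sum_{t=1}^T(X_{t+1}-\widehat m)(X_t-\widehat m)^\top,\qquad \widehat m=\frac1T\sum_{t=1}^TX_t,\qquad \widehat\sigma^{\rm ag}=\widehat\Sigma^\top\mathbf 1 .
$$

**Theorem 2.3.** *There is $K=K(\lambda)$ such that, for all $N\ge2$, each of the following holds with probability at least $1-2/N$:*
$$
\|\widehat\sigma^{\rm ag}-\overline\sigma\|_\infty\le K\Big(\sqrt{\frac{N\log N}T}+\sqrt{\frac{\log N}N}\Big)\quad\text{if }T\ge2\log N,\tag{3}
$$
$$
\|\widehat\Sigma-\overline\Sigma\|_2\le K\Big(\sqrt{\frac NT}+\sqrt{\frac{\log N}N}\Big)\quad\text{if }T\ge6N.\tag{4}
$$

A vector $z\in\mathbb R^N$ is turned into a partition $(\widehat{\mathcal P}_+,\widehat{\mathcal P}_-)$ by one of two rules.

* *Mean threshold* takes $\widehat{\mathcal P}_+=\{i:z_i\ge N^{-1}\sum_jz_j\}$.
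* *2-means* finds a vector $\widehat z$ nearest to $z$ in Euclidean norm among those with at most two distinct values. Then $\widehat{\mathcal P}_+$ is the set where $\widehat z$ is largest.

The **aggregated method** applies either rule to $\widehat\sigma^{\rm ag}$.

The **spectral method** starts from a leading unit right singular vector $\check w$ of $\widehat\Sigma$ and the set $\check{\mathcal P}=\{i:\check w_i\ge N^{-1}\sum_j\check w_j\}$. It puts $\widehat\sigma^{\rm sp}=\check w$ if the average of $\widehat\sigma^{\rm ag}$ over $\check{\mathcal P}$ is at least its average over the complement (or if the complement is empty). Otherwise it puts $\widehat\sigma^{\rm sp}=-\check w$. It then applies mean threshold to $\widehat\sigma^{\rm sp}$.

The misclassification rate is $\operatorname{MR}=N^{-1}(|\widehat{\mathcal P}_+\cap\mathcal P_-|+|\widehat{\mathcal P}_-\cap\mathcal P_+|)$. No exchange of labels is allowed.

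**Theorem 2.4 (Main theorem).** *There are $K$ and $N_0$, depending only on $\lambda,p,r_+$, such that the following hold for $N\ge N_0$.*

1. *For every $T\ge1$, with probability at least $1-2/N$, both aggregated methods and the spectral method satisfy*
$$
\operatorname{MR}\le K\Big(\frac NT+\frac{\log N}N\Big).
$$
*On the same event, $\big\|\widehat\sigma^{\rm sp}-\overline\sigma/\|\overline\sigma\|_2\big\|_2^2$ obeys the same bound.*

2. *If $T\ge KN\log N$, then both aggregated methods return exactly $(\mathcal P_+,\mathcal P_-)$ with probability at least $1-2/N$.*

Part 1 contains Theorems 2.9–2.11 of [CO], where $N/T$ carries an extra factor $\log(T)\log(N\log T)$. Part 2 contains their Corollary 2.7, which requires $T\ge KN^2\log^2(TN)$. Their Theorems 2.5 and 2.6 follow from (3) and (4).

### 2.4. Lower bounds

The sample sizes $N$ and $N\log N$ in Theorem 2.4 have the right order. Let $S$ range over the subsets of $[N]$ of size $\lceil Nr_+\rceil$, and let $\mathbb P_S$ be the law of the model with $\mathcal P_+=S$. Put $n=\min(|S|,N-|S|)$ and $\tau(x)=\sqrt{1-e^{-x}}$.

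**Proposition 2.5.** *Suppose $\mu<\lambda$. There is $K=K(\mu,\lambda)$ such that every estimator satisfies*
$$
\max_S\mathbb E_S[\operatorname{MR}]\ge\frac n{2N}\Big(1-\tau\Big(\frac{KT}N\Big)-2\tau\Big(\frac{K\log(2N)}N\Big)\Big)
$$
*and, if $n\ge2$,*
$$
\max_S\mathbb P_S(\operatorname{MR}>0)\ge1-\frac{K(1+T/N)}{\log n}.
$$

The first bound is that of Theorem 2.12 in [CO], whose proof also uses $\mu<\lambda$. A bound of the second type is proved there for chains with a fixed initial state.

## 3. Proof of the structural result

### 3.1. Autoregressive form

Put $B=\rho A$. Its entries are at most $\rho/N$ in absolute value. Hence $B$ and its rows $B_i$ satisfy
$$
\|B_i\|_1\le\rho,\qquad\|B_i\|_2^2\le1/N,\qquad\|B\|_2\le\rho.\tag{5}
$$
Formula (1) defines an affine map $p_\theta:\mathbb R^N\to\mathbb R^N$ with linear part $B$. By stationarity, $m^N=\mathbb E_\theta X_0$ is a fixed point of this map. With $Y_t=X_t-m^N$ and $\xi_t=X_t-p_\theta(X_{t-1})$, we therefore have
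$$
Y_t=BY_{t-1}+\xi_t.\tag{6}
$$
Given $\theta$ and the past, the coordinates of $\xi_t$ are independent and centered, and each lies in an interval of length $1$. So $\xi_t$ is uncorrelated with $Y_{t-1}$ and has diagonal covariance, and (6) gives
$$
\Sigma^{(1)}=B\Sigma^{(0)},\qquad\Sigma^{(0)}_{ij}=(B\Sigma^{(0)}B^\top)_{ij}\quad(i\ne j).\tag{7}
$$

### 3.2. Proof of Theorem 2.1

Let $\varepsilon=\sqrt{\log(N/\delta)/N}$, and note that $\varepsilon\ge1/N$. The constants in $O(\cdot)$ depend only on $\lambda$ and $\kappa$.

**Step 1: the graph.** With probability at least $1-\delta$, for all $i$ and all $j\neq i$,
$$
p_{\theta,i}(m\mathbf 1)=m+O(\varepsilon),\quad(B\mathbf 1)_i=D+O(\varepsilon),\quad N(BB^\top)_{ij}=\rho^2p^2+O(\varepsilon).\tag{8}
$$
Indeed, each left-hand side is an average of $N$ independent variables of range at most $1$. Its mean is the stated value up to $O(1/N)$; for the first one, use $m=\mu+\rho pr_-+Dm$. There are at most $2N^2$ such averages, and each deviates from its mean by more than $2\varepsilon$ with probability at most $2(\delta/N)^8$. A union bound gives (8), which we assume from now on.

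**Step 2: the means.** We have
$$
m^N-m\mathbf 1=B(m^N-m\mathbf 1)+\big(p_\theta(m\mathbf 1)-m\mathbf 1\big).
$$
By (5) and (8), it follows that $(1-\rho)\|m^N-m\mathbf 1\|_\infty=O(\varepsilon)$.

**Step 3: the covariances.** Write
$$
\Sigma^{(0)}=V+\frac\gamma NJ+R,
$$
where $V$ is diagonal and $R$ has zero diagonal. By Step 2,
$$
V_{ii}=m_i^N(1-m_i^N)-\gamma/N=v+O(\varepsilon).
$$
Substitute the decomposition into (7), and use (8) and $\|B\|_{\max}\le1/N$. For $i\ne j$,
$$
\begin{aligned}
R_{ij}-(BRB^\top)_{ij}&=(BVB^\top)_{ij}+\frac\gamma N\big((B\mathbf 1)_i(B\mathbf 1)_j-1\big)\\
&=\frac{\rho^2p^2v+\gamma(D^2-1)+O(\varepsilon)}N=O(\varepsilon/N),
\end{aligned}
$$
where the last equality is the definition of $\gamma$. By (5), $\|BRB^\top\|_{\max}\le\rho^2\|R\|_{\max}$. Hence $(1-\rho^2)\|R\|_{\max}=O(\varepsilon/N)$. Finally, for all $i,j$,
$$
\Sigma^{(1)}_{ij}=B_{ij}V_{jj}+\frac\gamma N(B\mathbf 1)_i+(BR)_{ij}=vB_{ij}+\frac{\gamma D}N+O(\varepsilon/N).
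$$
Since $vB=c_1A$ and $\gamma D=c_2$, this is the claim. ∎

## 4. Convergence of the empirical covariance

### 4.1. Fixed directions

**Proposition 4.1.** *There is $K=K(\lambda)$ such that, for $N\ge2/\lambda^2$, every $\theta$, all unit vectors $u,w$ and all $1\le q\le T$,*
$$
\big\|u^\top(\widehat\Sigma-\Sigma^{(1)})w\big\|_{L^q(\mathbb P_\theta)}\le K\sqrt{q/T}.
$$

In this subsection $\theta$ and $q$ are fixed, and $\eta=\sqrt{q/T}\le1$. We write $\mathbb E$ for $\mathbb E_\theta$, and $\mathbb E_t$ for conditional expectation given $(X_k)_{k\le t}$. For bounded stationary sequences $(Z_t)$ built from the chain, define
$$
[\![Z_t]\!]=\Big\|\frac1T\sum_{t=1}^T(Z_t-\mathbb EZ_t)\Big\|_{L^q}.
$$
This is a seminorm. It is unchanged by shifting time or adding a constant.

The inequality $y^q\le(q/e)^qe^y$, valid for $y\ge0$, shows that for any random variable $Z$ and any $s>0$,
$$
\mathbb Ee^{\pm sZ}\le e^{2q}\quad\Longrightarrow\quad\|Z\|_{L^q}\le6q/s.\tag{9}
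$$

**Lemma 4.2.** *Let $a_t=u\cdot\xi_t$ and $b_t=w\cdot\xi_t$, where $u,w$ are unit vectors. Each of the following sequences has seminorm at most $6\eta$:*
$$
\text{(i) } a_t;\qquad\text{(ii) } a_{t+h}b_t,\ \text{ for } h\ne0;\qquad\text{(iii) } a_tb_t-\mathbb E_{t-1}[a_tb_t].
$$
*For (i), the restriction $q\le T$ is not needed.*

*Proof.* Hoeffding's lemma and conditional independence give the first inequality in
$$
\mathbb E_{t-1}e^{sa_t}\le e^{s^2/8}\quad(s\in\mathbb R),\qquad\mathbb E_{t-1}e^{a_t^2}\le\sqrt2.\tag{10}
$$
The second follows by integrating the first over a centered Gaussian $s$ of variance $2$. The same bounds hold for $b_t$.

All three sequences are centered. Let $Z$ be the sum of the one under consideration over $1\le t\le T$, and let $s=\pm\eta$, so that $s^2T=q$. By (9), it suffices to show that $\mathbb Ee^{sZ}\le e^{2s^2T}$.

(i) Apply (10) successively at times $T,\dots,1$.

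(ii) By shifting time and exchanging $u$ and $w$, we may assume $h\ge1$. Put $Q=\sum_{t=1}^Tb_t^2$. Since $b_t$ is known at time $t+h-1$, successive conditioning and (10) give
$$
\mathbb Ee^{2sZ-s^2Q/2}\le1,\qquad\mathbb Ee^Q\le2^{T/2}.
$$
By the Cauchy–Schwarz inequality, and then Jensen's inequality with $s^2/2\le1$,
$$
\mathbb Ee^{sZ}\le\big(\mathbb Ee^{s^2Q/2}\big)^{1/2}\le\big(\mathbb Ee^Q\big)^{s^2/4}\le2^{s^2T/8}.
$$

(iii) From $|a_tb_t|\le(a_t^2+b_t^2)/2$ and (10) we get $\mathbb E_{t-1}e^{|a_tb_t|}\le\sqrt2$. Also $e^{sy}\le1+sy+s^2e^{|y|}$ when $|s|\le1$. Therefore
$$
\mathbb E_{t-1}e^{sa_tb_t}\le\exp\big(s\,\mathbb E_{t-1}[a_tb_t]+\sqrt2\,s^2\big),
$$
and successive conditioning finishes the proof. ∎

*Proof of Proposition 4.1.* Iterating (6) gives the uniformly convergent expansion
$$
u\cdot Y_t=\sum_{k\ge0}u^{(k)}\cdot\xi_{t-k},\qquad u^{(k)}=(B^\top)^ku,\qquad\|u^{(k)}\|_2\le\rho^k.\tag{11}
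$$
Since $\sum_k\rho^k=1/\lambda$, Lemma 4.2(i) yields, for every $q\ge1$,
$$
[\![u\cdot Y_t]\!]\le6\eta/\lambda.\tag{12}
$$

Let $\varphi$ be the supremum of $[\![(u\cdot Y_{t+h})(w\cdot Y_t)]\!]$ over unit vectors $u,w$ and $h\in\{0,1\}$. It is finite because $Y_t$ is bounded. To estimate it, we need the one term not covered by Lemma 4.2:
$$
\mathbb E_{t-1}[a_tb_t]=\sum_iu_iw_i\,\pi_{i,t}(1-\pi_{i,t}),\qquad\pi_{i,t}=p_{\theta,i}(X_{t-1})=m_i^N+B_i\cdot Y_{t-1}.
$$
Up to an additive constant, $\pi_{i,t}(1-\pi_{i,t})$ equals
$$
(1-2m_i^N)\,B_i\cdot Y_{t-1}-(B_i\cdot Y_{t-1})^2 .
$$
By (12) and $\|B_i\|_2^2\le1/N$, its seminorm is at most $6\eta/\lambda+\varphi/N$. Since $\sum_i|u_iw_i|\le1$, this bound and Lemma 4.2 give
$$
[\![a_{t+h}b_t]\!]\le\frac{12\eta}\lambda+\frac\varphi N\qquad\text{for every }h\in\mathbb Z.
$$
Now expand both factors of $(u\cdot Y_{t+h})(w\cdot Y_t)$ by (11), and apply the last bound to each term. This gives
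$$
\varphi\le\frac1{\lambda^2}\Big(\frac{12\eta}\lambda+\frac\varphi N\Big).
$$
As $\lambda^2N\ge2$, we conclude that $\varphi\le24\eta/\lambda^3$.

It remains to account for the empirical centering. The vectors $X_t-\widehat m$, $1\le t\le T$, sum to zero, so
$$
u^\top\widehat\Sigma w=\frac1T\sum_{t=1}^T(u\cdot Y_{t+1})(w\cdot Y_t)-\Big(\frac1T\sum_{t=1}^Tu\cdot Y_{t+1}\Big)\Big(\frac1T\sum_{t=1}^Tw\cdot Y_t\Big).
$$
The first term is within $\varphi$ of its mean $u^\top\Sigma^{(1)}w$ in $L^q$. By the Cauchy–Schwarz inequality and (12) with $2q$ in place of $q$, the second term has $L^q$ norm at most $72\eta^2/\lambda^2\le72\eta/\lambda^2$. ∎

### 4.2. Proof of Theorem 2.3

If $N<2/\lambda^2$, the left-hand sides of (3) and (4) are bounded in terms of $\lambda$, while $\log N/N$ is bounded below. So we may assume $N\ge2/\lambda^2$. Write $\widehat\Sigma-\overline\Sigma=F+G$, where
$$
F=(\widehat\Sigma-\Sigma^{(1)})+c_1(A-\mathbb E[A]),\qquad G=\Sigma^{(1)}-c_1A-\frac{c_2}NJ.
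$$
Both $\|G^\top\mathbf 1\|_\infty$ and $\|G\|_2$ are at most $N\|G\|_{\max}$. By Theorem 2.1, this is at most $K\sqrt{\log N/N}$ with probability at least $1-1/N$.

For unit vectors $u,w$, Hoeffding's lemma gives $\mathbb E\exp\big(s\,u^\top(A-\mathbb E[A])w\big)\le e^{s^2/(8N^2)}$. By (9) with $s=N\sqrt q$, the $L^q$ norm of $u^\top(A-\mathbb E[A])w$ is at most $6\sqrt q/N$. Together with Proposition 4.1 and Markov's inequality, this yields
$$
\mathbb P\Big(|u^\top Fw|>K\sqrt q\,\big(T^{-1/2}+N^{-1}\big)\Big)\le e^{-q},\qquad1\le q\le T.\tag{13}
$$

For (3), apply (13) with $q=2\log N$, with $u=\mathbf 1/\sqrt N$, and with $w$ running over the $N$ coordinate vectors. The total failure probability is at most $1/N$.

For (4), apply (13) with $q=6N$ to all $u,w\in\mathcal N$. The total failure probability is at most $81^Ne^{-6N}\le1/N$. ∎

## 5. Misclassification rate and exact recovery

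Put $\Delta=\overline\sigma_+-\overline\sigma_-=2c_1p$ and $r=\min(r_+^N,r_-^N)\le1/2$. By (2), for $N\ge N_0$ both are bounded below by positive constants depending only on $\lambda,p,r_+$. We write $\|z\|_{\rm av}=N^{-1/2}\|z\|_2$ and $\omega=\|\widehat\Sigma-\overline\Sigma\|_2$. Then
$$
\|\widehat\sigma^{\rm ag}-\overline\sigma\|_{\rm av}\le\omega.\tag{14}
$$
The next two lemmas are deterministic.

**Lemma 5.1.** *Cluster $z\in\mathbb R^N$ by 2-means or by mean threshold, with ties broken arbitrarily. Let $d=\|z-\overline\sigma\|_{\rm av}$. Then $\operatorname{MR}\le(8d/(r\Delta))^2$. Moreover, $\operatorname{MR}=0$ if $\|z-\overline\sigma\|_\infty\le r\Delta/8$.*

*Proof.* For both claims we may assume $d\le r\Delta/8$. We show that each rule cuts the coordinates of $z$ at a threshold in
$$
I=[\,\overline\sigma_-+r\Delta/2,\ \overline\sigma_+-r\Delta/2\,].
$$
Every misclassified index then has $|z_i-\overline\sigma_i|\ge r\Delta/2$, which proves both claims.

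The mean of $z$ is within $d$ of $r_+^N\overline\sigma_++r_-^N\overline\sigma_-$, so it lies in $I$.

For 2-means, $\overline\sigma$ is a competitor in the minimization, so $\|\widehat z-\overline\sigma\|_{\rm av}\le2d$. Each community therefore contains an index with $|\widehat z_i-\overline\sigma_i|\le2d/\sqrt r\le\Delta/4$. Thus $\widehat z$ takes two values, one within $\Delta/4$ of $\overline\sigma_-$ and the other within $\Delta/4$ of $\overline\sigma_+$. By minimality, each $z_i$ is assigned to a nearest value. The threshold is therefore their midpoint, which lies in $I$ because $r\le1/2$. ∎

**Lemma 5.2.** *If $\omega\le r^2\Delta/40$, then $\widehat\sigma^{\rm sp}=z/\|z\|_2$ for a vector $z$ with $\|z-\overline\sigma\|_{\rm av}\le2\omega$.*

*Proof.* The coordinates of $\overline\sigma$ have variance $r_+^Nr_-^N\Delta^2$, so
$$
\|\overline\Sigma\|_2=\|\overline\sigma\|_{\rm av}\ge r\Delta\ge4\omega.\tag{15}
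$$
Let $\beta=\|\widehat\Sigma\|_2$, let $\check u$ be a unit vector with $\widehat\Sigma^\top\check u=\beta\check w$, and put $\alpha=\mathbf 1\cdot\check u/\sqrt N$. Since $\overline\Sigma^\top\check u=\alpha\overline\sigma/\sqrt N$,
$$
\|\sqrt N\beta\check w-\alpha\overline\sigma\|_{\rm av}\le\omega.
$$
Hence $|\alpha|\,\|\overline\sigma\|_{\rm av}\ge\beta-\omega\ge\|\overline\sigma\|_{\rm av}-2\omega$, and so $|\alpha|\ge1/2$. The vector $z=\sqrt N\beta\check w/\alpha$ thus satisfies $\|z-\overline\sigma\|_{\rm av}\le2\omega$.

It remains to check that the method selects the sign of $\alpha$. Let $(U_+,U_-)$ be $(\check{\mathcal P},\check{\mathcal P}^c)$ if $\alpha>0$, and $(\check{\mathcal P}^c,\check{\mathcal P})$ otherwise. This is a mean threshold partition of $z$. By Lemma 5.1, its misclassification rate is at most $(16\omega/(r\Delta))^2\le r/2$. In particular, $|U_\pm|\ge rN/2$.

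Let $y$ be the vector equal to $\overline\sigma_\pm$ on $U_\pm$. The same rate bound gives $\|y-\overline\sigma\|_{\rm av}\le16\omega/r$, so $\|\widehat\sigma^{\rm ag}-y\|_{\rm av}\le17\omega/r$ by (14). By the Cauchy–Schwarz inequality, the average of $\widehat\sigma^{\rm ag}$ over $U_\pm$ differs from $\overline\sigma_\pm$ by at most
$$
\sqrt{\frac2r}\,\frac{17\omega}r\le\frac{17\omega}{r^2}<\frac\Delta2.
$$
The average over $U_+$ is therefore strictly the larger one, and $\widehat\sigma^{\rm sp}=\operatorname{sign}(\alpha)\check w=z/\|z\|_2$. ∎

*Proof of Theorem 2.4.* Each quantity in Part 1 is at most $4$, so we may assume $T\ge6N$. By (4), it then suffices to bound each of them by $K\omega^2$. This is trivial if $\omega>r^2\Delta/40$.

Otherwise, take $z$ from Lemma 5.2. Lemma 5.1, applied to $\widehat\sigma^{\rm ag}$ through (14) and to $z$, gives $\operatorname{MR}\le K\omega^2$ for all three methods. Moreover, by (15),
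$$
\Big\|\frac z{\|z\|_2}-\frac{\overline\sigma}{\|\overline\sigma\|_2}\Big\|_2\le\frac{2\|z-\overline\sigma\|_2}{\|\overline\sigma\|_2}\le\frac{4\omega}{r\Delta}.
$$
This proves Part 1.

For Part 2, choose $N_0$ and $K$ so large that the right-hand side of (3) is at most $r\Delta/8$ whenever $N\ge N_0$ and $T\ge KN\log N$. Lemma 5.1 then gives exact recovery. ∎

## References

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Ann. Statist.* 43.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* 18.

Chevallier, J., Löcherbach, E. and Ost, G. (2024). Inferring the dependence graph density of binary graphical models in high dimension. arXiv:2406.07066.

[CO] Chevallier, J. and Ost, G. (2024). Community detection for binary graphical models in high dimension. arXiv:2411.15627. Numbering refers to the revised version, which treats both methods.

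Coelho, T. H. N., Figueiredo, D., Iacobelli, G., Ost, G. and Pinto, C. C. (2026). First and second order firing statistics of large neuronal networks with community structure. arXiv:2610.41706.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43.

Mendes, E. F. and Lopes, F. (2023). Concentration inequalities for high-dimensional linear processes with dependent innovations. arXiv:2307.12395.

Ost, G. and Reynaud-Bouret, P. (2020). Sparse space–time models: concentration inequalities and Lasso. *Ann. Inst. Henri Poincaré Probab. Stat.* 56.

Phillips, P. C. B. and Solo, V. (1992). Asymptotics for linear processes. *Ann. Statist.* 20.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

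Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge University Press.

## Appendix A. Minimax lower bounds

The hypotheses and the one-step divergence bound below are those of [CO]. A burn-in period replaces their perturbation analysis of the invariant law. We use three standard inequalities (Tsybakov, 2009, Chapter 2).

* *Bretagnolle–Huber:* $d_{TV}\le\tau(\operatorname{KL})$.
* *Assouad:* if laws indexed by $\{0,1\}^n$ are within total variation $b$ at neighboring indices, then every estimator of the index has maximal expected Hamming error at least $n(1-b)/2$.
* *Fano:* if $\operatorname{KL}(Q_k\|Q_0)\le b$ for $1\le k\le n$, where $n\ge2$, then every test among $Q_1,\dots,Q_n$ has maximal error probability at least $1-(b+\log2)/\log n$.

*Proof of Proposition 2.5.* Fix $n$ disjoint pairs of indices, and assign all other indices to the larger community. Choosing the excitatory member of each pair gives $2^n$ sets $S$. Call two of them neighbors if they differ on exactly one pair.

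Let $P_S$ be the law of the sample under $\mathbb P_S$. Let $Q_S$ be its law when the chain is instead started from $0$ at time $1-\ell$, where $\ell=\lceil2\lambda^{-1}\log(2N)\rceil$. Drive the two chains with the same $\theta$ and the same uniform variables. By (5), the largest disagreement probability of a coordinate contracts by a factor $\rho$ at each step. Once the chains agree they stay together, so
$$
d_{TV}(P_S,Q_S)\le N\rho^\ell\le1/(4N).\tag{16}
$$

For neighbors $S,S'$, the probabilities (1) differ by at most $2/N$ and lie in $[\mu,\mu+\rho]\subset(0,1)$. Since $\operatorname{KL}(\mathrm{Ber}(x)\|\mathrm{Ber}(y))\le(x-y)^2/(y(1-y))$, each transition contributes at most $K/N$ to the divergence. The chain rule and data processing give
$$
\operatorname{KL}(Q_S\|Q_{S'})\le K(T+\ell)/N.\tag{17}
$$
The function $\tau$ is increasing and subadditive, and $1/(2N)\le\tau(1/N)$. Hence, after enlarging $K$,
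$$
d_{TV}(P_S,P_{S'})\le\tau(KT/N)+2\tau(K\log(2N)/N).
$$
Estimate the orientation of each pair by the label given to its first member. The resulting Hamming error is at most $N\cdot\operatorname{MR}$, so Assouad's lemma gives the first bound.

For the second bound, apply Fano's inequality and (17) to the $n$ neighbors of a fixed set, and return to $P_S$ by (16). The maximal error probability is at least
$$
1-\frac{K(T+\ell)/N+\log2}{\log n}-\frac1{4N}.
$$
Since $\ell/N$ is bounded and $\log n\le N$, this has the required form. ∎
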